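\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tH}{\widetilde{\mathcal{H}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\eu}{\mathsf{e}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pa}{\mathrm{par}}
\newcommand{\Cub}{\mathrm{Cub}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

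\begin{document}

\title[Poisson structures and parabolic Higgs bundles]{Classification of Poisson Structures on Moduli of Parabolic Higgs Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{2}

\begin{abstract}
Logares and Martens constructed a Poisson structure on the moduli space of parabolic Higgs bundles. It extends the linear bracket dual to an Atiyah algebroid, and it makes the Hitchin map an integrable system. We determine which other Poisson structures there are. For a simple group and non-trivial flags, theirs is up to a scalar the only bivector that scales like a linear bracket. This holds in every genus, leaving aside groups of rank one on the sphere with three marked points and on the torus with one. In genus at least two we find all bivector fields, for all flag types and for $GL_r$ as well as all simple groups. For simple groups we then determine which of them are Poisson, and show that the Hitchin fibration is Lagrangian for every Poisson structure that is not built out of global vector fields.
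\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

When Higgs fields on a curve $X$ are allowed poles along a divisor $D$, the symplectic form on their moduli space is replaced by a Poisson structure, found by Bottacin~\cite{bottacin} and Markman~\cite{markman}. Logares and Martens~\cite{LM} treated the moduli space $\cP_\alpha$ of Higgs fields preserving a flag at each point of $D$. They showed that an open subset of $\cP_\alpha$ is the dual of an Atiyah algebroid over the moduli space of parabolic bundles, that the resulting linear bracket extends to $\cP_\alpha$, and that the Hitchin map is then a completely integrable system (\cite{LM}, Theorems 3.9, 3.10 and 3.14). The construction has since been carried over to reductive groups, stacky curves and parahoric torsors \cite{BLP,KSZ1,KSZ2,KZ}, and its symplectic leaves have been studied in \cite{BKV,LL,KZ2}.
\medskip

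These works start from one bracket. Here we ask for all of them, and so turn the existence theorem of \cite{LM} into a classification. We allow any reductive group $G$ with simple derived Lie algebra, any flag types, and Higgs fields with values in any line bundle $L$ of positive degree at least that of $K(D)$.
\medskip

Lie algebroid structures on a vector bundle correspond to Poisson structures on its dual which have weight $-1$ under scaling. We show in Theorem~\ref{unique} that for simple $G$ the bivectors of weight $-1$ on the moduli space are exactly the Bottacin--Markman bivectors $\pi_s$, where $s$ is a section of $LK^{-1}$ vanishing wherever the flag is non-trivial. If $L=K(D)$ and no flag is trivial, the Logares--Martens bracket is therefore unique up to a scalar. For $GL_r$ the same is true modulo terms coming from the centre. This covers all the marked curves of \cite{LM} with $D\neq 0$, except for $r=2$ on the sphere with three points and on the torus with one. In the first of these cases the statement is false.
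\medskip

We then drop homogeneity. Let $R$ be the ring of functions on the moduli space $\cP$, which is a polynomial ring. In genus at least two, and with no further hypothesis, Theorem~\ref{all} gives
$$H^0(\cP,\wedge^2T\cP)=S\oplus\left(R\otimes\wedge^2\fv\right).$$
Here $\fv$ is an explicit finite-dimensional space of vector fields, and $S$ is the submodule of $R\otimes H^0(LK^{-1})$ defined by one divisibility condition at each marked point. In genus zero and one the only further generators are the Sklyanin brackets in type $A$, provided that $\deg L\geq3$ and the semisimple rank is at least two.
\medskip

For simple $G$ in genus at least two we reduce the Jacobi identity to three explicit equations for polynomials (Theorem~\ref{jacobi}). They have solutions whose leaves differ from those of the known brackets. Nevertheless the Hitchin Hamiltonians commute for \emph{every} Poisson structure, and the generic Hitchin fibre is Lagrangian in a leaf exactly when the component in $S$ is non-zero (Theorem~\ref{integrable}). Moreover the Logares--Martens bracket is determined by its leaves, up to a scalar and a translation along the Hitchin fibres (Theorem~\ref{rigid}).
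\medskip

The method is to restrict a bivector to a generic Hitchin fibre, where it is constrained by the Kodaira--Spencer map. For vector fields this idea is due to Biswas--G\'omez~\cite{BG} and Baraglia~\cite{baraglia}. For bivectors the constraint is the cubic condition of Donagi and Markman~\cite{DM}, and the work lies in finding all its solutions. In weight $-1$ we do so by letting two branch points collide. In general we use the Saito--Dubrovin multiplication on the orbit space of the Weyl group~\cite{dubrovin} to write the Kodaira--Spencer map as a coboundary for the Atiyah algebroid of $L$, and then apply Green's theorems on syzygies.
\medskip

Section~\ref{moduli} describes the moduli spaces and their Hitchin fibration. In section~\ref{bivectors} we determine the bivectors, first in weight $-1$ and then in general. Section~\ref{poisson} treats the Jacobi identity and integrability. In section~\ref{further} we compare with earlier work and list the cases left open. Appendix~\ref{append} derives the formula we use for the Kodaira--Spencer map.

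\subsection{Remark on notation}
Everything is algebraic over $\C$. As in \cite{LM}, a parabolic Higgs field preserves the flags and need not be nilpotent. We often omit the tensor sign between line bundles, and cohomology is taken on $X$ unless another space is named. A prime on a vector or a vector space denotes its component for the derived Lie algebra.

\section{Moduli spaces and the Hitchin fibration}\label{moduli}

\subsection{Parabolic Higgs bundles}
Let $X$ be a smooth connected projective curve of genus $g$ with canonical bundle $K$. Let $D=p_1+\dots+p_n$ be a reduced divisor and $L$ a line bundle of degree $\ell$, trivialized at the points of $D$. Let $G$ be a connected reductive group with Lie algebra $\g=\z\oplus\g'$, where $\z$ is the centre and $\g'$ is simple of rank $k$. We fix a non-degenerate invariant form on $\g$, a Cartan subalgebra $\mathfrak{t}'\subset\g'$ with Weyl group $W$, and homogeneous generators $q_1,\dots,q_k$ for the invariant polynomials on $\g'$, of degrees
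$$2=d_1\leq\dots\leq d_{k-1}<d_k=m.$$
For $GL_r$ we have $k=r-1$ and $m=r$. Throughout we assume
\begin{equation}\label{standing}
n\geq1,\qquad \ell\geq\max\{1,\,2g-2+n\},\qquad (k,\ell)\neq(1,1).
\end{equation}
Then $H^1(L^j)=0$ for $j\geq1$, the bundles $L^{d_i}$ and
$$N=KL^{m-1}$$
are globally generated, and $L^m$ is very ample. Also $h^0(L^m)\geq4$, except that $h^0(L^m)=3$ when $(g,m,\ell)=(1,3,1)$.

A \emph{Higgs bundle} is a $G$-bundle $E$ with a section $\Phi$ of $\ad\otimes L$, where $\ad$ is the adjoint bundle of $E$. Choose for each $p\in D$ a parabolic subgroup $P_p$, with Lie algebra $\mathfrak{p}_p$, nilradical $\mathfrak{n}_p$ and Weyl group $W_p$. We call the flag at $p$ trivial if $P_p=G$. A \emph{parabolic Higgs bundle} has in addition a reduction of each $E|_p$ to $P_p$ for which $\Phi(p)\in\mathfrak{p}_p$. Fix the topological type of $E$, and let
$$\varpi:\mathfrak{P}\rightarrow\mathfrak{M}$$
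be the forgetful map from the stack of parabolic Higgs bundles to that of Higgs bundles, both rigidified by the centre of $G$.

Let $\ad_\pa\subset\ad$ be the sheaf of sections lying in $\mathfrak{p}_p$ at each $p$. Its dual $\ad_+\supset\ad$ consists of the sections with at most simple poles on $D$ and polar parts in $\mathfrak{n}_p$. The differential $[\,\cdot\,,\Phi]$ gives three complexes in degrees $0$ and $1$,
$$\cC_\pa\ \subset\ \cC=(\ad\rightarrow\ad\otimes L)\ \subset\ \cC_+ .$$
The tangent spaces to $\mathfrak{P}$ and $\mathfrak{M}$ are $\mathbb{H}^1(\cC_\pa)$ and $\mathbb{H}^1(\cC)$. Each splits as
\begin{equation}\label{split}
T=T'\oplus\z\otimes\left(H^1(\cO)\oplus H^0(L)\right).
\end{equation}
We call the constant sections of the second summand \emph{central} vector fields. For $GL_r$ they tensor $E$ by a line bundle or add a scalar to $\Phi$. The map $\varpi$ is \'etale wherever none of the functions
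$$\delta_p=\det\left([\,\cdot\,,\Phi(p)]\text{ on }\g/\mathfrak{p}_p\right)$$
vanishes. We write $\eu$ for the vector field that scales $\Phi$, and say that a tensor has \emph{weight} $j$ if $\Lie_\eu$ multiplies it by $j$.

\subsection{The Hitchin fibration}

\subsubsection{The discriminant}\label{disc}
On $\mathfrak{c}=\mathfrak{t}'/W$, with coordinates $q_i$, consider the symmetric matrix $Q=(\langle dq_i,dq_j\rangle)$ as a map $T^*\mathfrak{c}\to T\mathfrak{c}$. Its determinant $\Delta$ is a reduced equation for the discriminant. At a smooth point of the discriminant the image of $Q$ is the tangent hyperplane, and the kernel is spanned by $d\Delta$. By a theorem of K.~Saito, $Q$ is affine-linear in $q_k$ and $\partial Q/\partial q_k$ has non-zero constant determinant (\cite{dubrovin}, Corollaries 2.1 and 2.2). In particular $\Delta$ is, up to a constant, monic of degree $k$ in $q_k$.

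\subsubsection{The Hitchin map}
Put $\cF=\bigoplus_iL^{d_i-1}$ and
\begin{align*}
\cH&=\cH_\z\oplus\cH'=\z\otimes H^0(L)\ \oplus\ H^0(\cF\otimes L),\\
V&=V_\z\oplus V'=\z\otimes H^1(\cO)\ \oplus\ H^1(\cF^*).
\end{align*}
Thus $V'^*=H^0(\cF\otimes K)$, and its last summand is $U=H^0(N)$. The Hitchin map $h:\mathfrak{M}\to\cH$ records the central part of $\Phi$ and the sections $a_i=q_i(\Phi')$. On $\mathfrak{P}$ it lifts to
$$\tH=\cH\times_{\mathfrak{c}^n}\prod_{p\in D}\mathfrak{t}'/W_p .$$
Evaluation $\cH'\to\mathfrak{c}^n$ is a surjective linear map, since $H^1(L^{d_i}(-D))=0$. Hence $\tH$ is the product of a vector space with $\prod\mathfrak{t}'/W_p$, and
$$R=\C[\tH]$$
is a positively graded polynomial ring, free over $\C[\cH']$. Up to sign, $\delta_p$ is the product of the roots of $\mathfrak{n}_p$. So $\delta_p$ is a squarefree element of $R$, and $\delta_p^2$ divides $\Delta(a(p))$.

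Remove from $\cH$ the images of the Hitchin spaces of the proper Levi subgroups, and the locus where $\Delta(a)$ vanishes identically. Call the result $\cH^\circ$. By Riemann--Roch the image for a Levi subgroup has codimension $\ell$ times the number of positive roots outside it. The last locus has codimension at least $h^0(L^m)$, as $\Delta$ is monic in $q_k$. By (\ref{standing}), $\cH\setminus\cH^\circ$ therefore has codimension at least two.

Let $\cH^\diamond$ be the locus where $\Delta(a)$ has simple zeros, which is non-empty by Bertini's theorem. There the cameral cover is smooth and connected, so $\cH^\diamond\subset\cH^\circ$. Let $\cM^\circ\subset h^{-1}(\cH^\circ)$ be the locus where $\Phi$ is regular at every point of $X$, and let $\cP^\circ=\varpi^{-1}(\cM^\circ)$. We collect what we need from the abelianization of Higgs bundles \cite{faltings,DG,ngo}; see also \cite{dCFHM}.

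\begin{proposition}\label{regular}
The map $h:\cM^\circ\to\cH^\circ$ is smooth and surjective, with tangent sequence
\begin{equation}\label{tangent}
0\rightarrow V\otimes\cO\rightarrow T\cM^\circ\rightarrow\cH\otimes\cO\rightarrow0,
\end{equation}
and the vector fields in $V$ commute. The fibres over $\cH^\diamond$ are torsors for abelian varieties. Moreover $\cP^\circ=\cM^\circ\times_\cH\tH$ is smooth and connected, and its ring of functions is $R$.
\end{proposition}
\begin{proof}
A non-empty fibre is a union of components of a torsor for the commutative group of bundles for the regular centralizer (\cite{ngo}, \S4.3). For regular $\Phi$ the gradients and differentials of the $q_i$ identify the cohomology sheaves of $\cC$ with $\z\otimes\cO\oplus\cF^*$ and $\z\otimes L\oplus\cF\otimes L$. This gives smoothness and (\ref{tangent}). Over $\cH^\diamond$ the identity component of the rigidified group is an abelian variety. Since the cameral cover is connected and every reflection has a fixed point on it, the components of the group correspond bijectively to topological types (\cite{ngo}, \S\S4.7 and 4.10).

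For surjectivity, the Kostant section gives a regular Higgs bundle for the adjoint group over any point of $\cH^\circ$. At a point where $\Phi$ is semisimple we may reglue it by any cocharacter of the centralizer, and so reach any topological type. We then lift the bundle to $G$.

The description of $\cP^\circ$ holds because the partial Grothendieck--Springer map is, over the regular elements, the pullback of $\mathfrak{t}'/W_p\to\mathfrak{c}$. A function on $\cP^\circ$ is constant on the generic fibres, so it comes from a rational function on $\tH$. This has no poles over $\cH^\circ$, hence none at all.
\end{proof}

From now on $\cP$ denotes \emph{any smooth connected Deligne--Mumford open substack of $\mathfrak{P}$ containing $\cP^\circ$}. A Higgs bundle over $\cH^\circ$ has no $\Phi$-invariant reduction to a proper parabolic subgroup, so it is stable for all parabolic weights. Thus for $G=GL_r$, $L=K(D)$ and generic weights $\alpha$ we may take for $\cP$ the variety $\cP_\alpha$ of \cite{LM}.

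\subsubsection{Variation of the generic fibre}
Let $F\subset\cM^\circ$ be the fibre over $a\in\cH^\diamond$. The class of (\ref{tangent}) restricted to $F$ is the Kodaira--Spencer map $\cH\to V\otimes H^1(F,\cO_F)$. Using the polarization induced by the cameral cover we regard it as a map
$$\kappa_a:\cH\rightarrow\mathrm{Sym}^2V .$$
The following is a form of the Balduzzi--Pantev formula \cite{balduzzi,BD}. As we need it in all directions of $\cH$, and not only along a leaf, a proof is given in appendix~\ref{append}.

\begin{proposition}\label{KS}
For $x\in\cH$ and $\xi,\eta\in V^*$, the number $\kappa_a(x)(\xi,\eta)$ does not depend on the central components of $a,x,\xi,\eta$. When these are zero, it is given up to a non-zero constant by
\begin{equation}\label{KSformula}
\sum_b\Res_b\left(\dot b\cdot Q(a)^{-1}(\xi,\eta)\right)
=\sum_b\left.\varphi(a)\,\frac{d\Delta(x)\,d\Delta(\xi)\,d\Delta(\eta)}{(\partial_z\Delta(a))^2}\right|_{b}.
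\end{equation}
Here $b$ runs over the zeros of $\Delta(a)$, and $\dot b\in T_bX$ is the velocity of $b$ as $a$ moves in the direction $x$. On the right we use a local coordinate $z$ and a trivialization of $L$, and $\varphi$ is a nowhere vanishing function on the smooth part of the discriminant.
\end{proposition}

We shall need the leading term of (\ref{KSformula}) when two zeros collide.

\begin{lemma}\label{collide}
Let $\hat a=(a_1,\dots,a_{k-1})$ be general, and then let $z\in X$ be general. There are a basis $\lambda_1,\dots,\lambda_k$ of $\cF^*|_z$, with each $\lambda_j$ non-zero on the last summand of $\cF|_z$, and translates $\Lambda_1,\dots,\Lambda_k$ of $H^0(L^m(-2z))$ in $H^0(L^m)$, with the following property. For general $a_k\in\Lambda_j$ there are points $a^\epsilon\in\cH^\diamond$ tending to $(\hat a,a_k)$, and a constant $c\neq0$, such that
$$\lim_{\epsilon\to0}\ \epsilon\,\kappa_{a^\epsilon}(x)(\xi,\eta)=c\,\lambda_j(x(z))\,\lambda_j(\xi(z))\,\lambda_j(\eta(z)).$$
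\end{lemma}
\begin{proof}
The equation $\Delta(\hat a,\cdot)=0$ defines a reduced curve $\Gamma$ in the total space of $L^m$, with $k$ distinct points $y_1,\dots,y_k$ over $z$. Let $\lambda_j$ be $d\Delta$ at $(\hat a(z),y_j)$. It is non-zero on the last summand because $y_j$ is a simple root. The $\lambda_j$ span the kernels of the pencil $Q(\hat a(z),\cdot)$ at its $k$ distinct eigenvalues, so they are independent.

Let $\Lambda_j$ consist of the sections whose graph is tangent to $\Gamma$ at $y_j$. Since $L^m$ is very ample, its total space is a projective cone minus the vertex, and graphs are the hyperplane sections missing the vertex. No component of $\Gamma$ is a line, because $h^0(L^m)\geq3$. By biduality, a general hyperplane tangent to a component of $\Gamma$ has one simple tangency and is otherwise transverse to $\Gamma$. So for general $a_k\in\Lambda_j$ the section $\Delta(\hat a,a_k)$ has a double zero at $z$, and its other zeros are simple.

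Take $a^\epsilon=(\hat a,a_k+\epsilon w)$ with $w(z)\neq0$. In a coordinate $\zeta$ centred at $z$, the leading terms of $\Delta(a^\epsilon)$ are $c_1\zeta^2+c_2\epsilon$ with $c_1c_2\neq0$. At both zeros near $z$ the denominator in (\ref{KSformula}) is $-4c_1c_2\epsilon+o(\epsilon)$. The other terms stay bounded.
\end{proof}

\section{Bivector fields}\label{bivectors}

\subsection{Background material}

\subsubsection{Symbols and the cubic condition}
By (\ref{tangent}) the bundle $\wedge^2T\cM^\circ$ has a filtration with trivial graded pieces $\wedge^2V$, $V\otimes\cH$ and $\wedge^2\cH$. We write $\beta$ for the image of a bivector in $\wedge^2\cH$; it records the brackets of the Hitchin Hamiltonians. If $\beta=0$, the bivector has the form $\sum u_i\wedge Z_i$ with $u_i\in V$, and its \emph{symbol} is
$$\psi:V^*\rightarrow\cH,\qquad\psi(\xi)=\sum\xi(u_i)\,dh(Z_i).$$
If the symbol also vanishes, the bivector lies in $\wedge^2V$. We use the same terms for a bivector on $\cP$, after restricting it to $\cP^\circ$ and applying $d\varpi$. By Proposition~\ref{regular}, $\beta$ and $\psi$ then have coefficients in $R$.

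The second part of the next lemma is the cubic condition of \cite{DM}.

\begin{lemma}\label{cubic}
Let $F$ be the fibre over $a\in\cH^\diamond$. Every section of $\wedge^2T\cM^\circ|_F$ has $\beta\in\wedge^2\ker\kappa_a$. A linear map $\psi$ is the symbol of a section with $\beta=0$ if and only if
$$\Theta_\psi(\xi,\eta,\zeta)=\kappa_a(\psi(\xi))(\eta,\zeta)$$
is symmetric in its three arguments.
\end{lemma}
\begin{proof}
The two coboundary maps of the filtration on $F$ are
$$x\wedge y\mapsto\kappa_a(x)\otimes y-\kappa_a(y)\otimes x\qquad\text{and}\qquad u\otimes x\mapsto u\wedge\kappa_a(x).$$
The first has kernel $\wedge^2\ker\kappa_a$. The second, which has values in $\wedge^2V\otimes H^1(F,\cO_F)$, sends $\psi$ to the antisymmetrization of $\Theta_\psi$ in $\xi$ and $\eta$. Symmetry in $\eta$ and $\zeta$ is automatic.
\end{proof}

\subsubsection{The known vector fields and bivectors}\label{known}
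The maps $\grad q_i(\Phi'):L^{1-d_i}\to\ad_\pa$ take values in the centralizer of $\Phi$. So the vector fields in $V$ extend to $\cP$, and those in $H^1(L^{1-d_i})$ have weight $d_i-1$. Next let
$$0\rightarrow\cO\rightarrow\cD\rightarrow K^{-1}\rightarrow0$$
be the Atiyah algebroid of $L$. Its global sections are the infinitesimal automorphisms of $(X,L)$, and they act on $\mathfrak{M}$. If $g\geq1$ then $H^0(\cD)=\C\eu$, and if $g=0$ then $\cD\cong\cO(1)^{\oplus2}$. We put
$$\fk=H^0(\cD)\oplus\cH_\z,\qquad\fv=V\oplus\fk.$$
The space $\fk$ also acts on $\cH$, and $\fk a\subset\cH$ denotes its span at $a$.

The Serre dual of $\cC$ is $\cC\otimes KL^{-1}$ with the sign of the differential reversed. A self-adjoint map $\mu:\ad\otimes KL^{-1}\to\ad$ commuting with $[\,\cdot\,,\Phi]$ therefore gives a chain map $(\mu,-\mu)$, and a bivector on the smooth Deligne--Mumford locus of $\mathfrak{M}$. By functoriality of (\ref{tangent}) this bivector has $\beta=0$. With the appropriate overall sign, its symbol is the map induced by $\mu$ on global sections of the cokernel of $[\,\cdot\,,\Phi]$.

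Multiplication by $s\in H^0(LK^{-1})$ gives the Bottacin--Markman bivector $\pi_s$, with symbol $\xi\mapsto s\xi$. It is Poisson, being a quotient of the canonical bracket on the cotangent space to bundles framed along the divisor of $s$ (\cite{bottacin,markman}, and \cite{markman2} for general $G$).

If $\g'=\mathfrak{sl}_m$ with $m\geq3$, a section $s_1$ of $K^{-1}$ gives the further choice $\mu(x)=\frac12s_1(\Phi'x'+x'\Phi')'$. This is the trace-free part of a Sklyanin bivector, compare \cite{HM,HH}. Accordingly we put
$$\Sigma=\begin{cases}H^0(LK^{-1})\oplus H^0(K^{-1})&\text{if }\g'=\mathfrak{sl}_m,\ m\geq3,\\ H^0(LK^{-1})&\text{otherwise,}\end{cases}$$
and use the notation $\pi_s$ for all $s\in\Sigma$. With $q_i=\tr(\Phi'^{\,i+1})/(i+1)$, the Cayley--Hamilton theorem shows that the symbol of $\pi_{(s_0,s_1)}$ sends $\xi\in U$ to $(0,\dots,0,s_1\xi,s_0\xi)$. Hence in all cases
\begin{equation}\label{inj}
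\text{for $0\neq s\in\Sigma$ the symbol of $\pi_s$ maps $U$ injectively to $\cH'$.}
\end{equation}

\subsubsection{The effect of the flags}
All these tensors lift to the open subset of $\cP$ where no $\delta_p$ vanishes. We extend $s\mapsto\pi_s$ linearly over $R$, and define
$$S=\left\{s\in R\otimes H^0(LK^{-1})\ :\ \delta_p\text{ divides }s(p)\text{ for all }p\in D\right\}.$$

\begin{lemma}\label{poles}
For $s\in R\otimes H^0(LK^{-1})$, the bivector $\pi_s$ is regular on $\cP$ if and only if $s\in S$.
\end{lemma}
\begin{proof}
The function $\Delta(a(p))$ is divisible by $\delta_p^2$, so its differential vanishes along $\delta_p=0$. If $\pi_s$ is regular, the Hamiltonian vector field of this function vanishes there too. On $\cP^\circ$ this field is the element $\xi\mapsto s(p)\,d\Delta(\xi(p))$ of $R\otimes V$. At a general point of any component of $\delta_p=0$ we have $\partial\Delta/\partial q_k\neq0$ at $a(p)$, since $\Delta$ is reduced and monic in $q_k$. Taking $\xi\in U$ with $\xi(p)\neq0$, we see that $s(p)$ vanishes on $\delta_p=0$. As $\delta_p$ is squarefree, it divides $s(p)$.

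For the converse we work with the universal family, \'etale locally on $\cP$, and write $\mathbf{R}^1$ for the first direct image on $\cP$. The quotient $\ad_+/\ad_\pa$ is a sum of vector bundles $\mathcal{Z}_p$ on $\cP\times\{p\}$, each an extension of $\mathfrak{n}_p$ by $\g/\mathfrak{p}_p$. The residue of the invariant form is a non-degenerate symmetric form on $\mathcal{Z}_p$. The endomorphism $[\,\cdot\,,\Phi]$ of $\mathcal{Z}_p$ is skew for this form and has determinant $\pm\delta_p^2$. It is therefore injective as a map of sheaves, and its Pfaffian is $\delta_p$ times a unit. The Pfaffian of a skew matrix annihilates its cokernel, so the cokernel $\mathcal{K}_p$ is killed by $\delta_p$. We obtain an exact sequence
$$0\rightarrow T\cP=\mathbf{R}^1\cC_\pa\rightarrow\mathbf{R}^1\cC_+\rightarrow\bigoplus_p\mathcal{K}_p .$$
By Serre duality $T^*\cP\cong\mathbf{R}^1(\cC_+\otimes KL^{-1})$, and multiplication by $s$ maps this to $\mathbf{R}^1\cC_+$. The composite to $\mathcal{K}_p$ is a multiple of $s(p)$, so it vanishes if $s\in S$. We get a regular map $T^*\cP\to T\cP$. It agrees with $\pi_s$ where no $\delta_p$ vanishes, because the three complexes are quasi-isomorphic there.
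\end{proof}

If $L=K(D)$ and $\sigma$ is the canonical section of $\cO(D)$, the map just used is induced by the inclusion of $\ad_+(-D)$, the strongly parabolic sections, in $\ad_\pa$. So $\pi_\sigma$ is, up to sign, the bracket of Logares and Martens.

\subsection{Uniqueness of the algebroid}

\begin{theorem}\label{unique}
Let $D_1\leq D$ be the divisor of points with non-trivial flag. Every bivector of weight $-1$ on $\cP$ has the form
$$\pi_s+\sum c_i\wedge Z_i$$
for a unique $s\in H^0(LK^{-1}(-D_1))$, where the $c_i$ are central vector fields and the $Z_i$ are vector fields on $\cP$. In particular, if $G$ is simple then $s\mapsto\pi_s$ is an isomorphism from $H^0(LK^{-1}(-D_1))$ to the space of bivectors of weight $-1$, and all of these are Poisson.
\end{theorem}
\begin{proof}
By (\ref{split}) it suffices to show that a section $\Pi$ of $\wedge^2T'$ of weight $-1$ is the $\wedge^2T'$-component $\pi'_s$ of some $\pi_s$ as stated. Uniqueness of $s$ follows from (\ref{inj}).

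Choose a basis of $R$ over $\C[\cH']$ consisting of $1$ and homogeneous elements of positive weight. The conditions of Lemma~\ref{cubic} are linear, with coefficients that are rational functions on $\cH'$. They therefore hold for each coefficient of $\beta$, or of $\psi$, in this basis. These coefficients are polynomial tensors on $\cH'$ of weight at most $-1$, and we treat them one at a time.

\emph{The Hamiltonians commute.} Let $\beta$ be such a coefficient. We view $\beta(a)\in\wedge^2\cH'$ as a section of $(\cF\otimes L)\boxtimes(\cF\otimes L)$ on $X\times X$. Its $(i,j)$ entry has weight at most $d_i+d_j-1<2m$ in $a$. So for fixed general $\hat a$ we can write
$$\beta=\beta_0+\beta_1(a_k)$$
with $\beta_1$ linear. We have $(\kappa_a\otimes1)\beta(a)=0$ on $\cH^\diamond$. Pass to the limit of Lemma~\ref{collide}, evaluated on $\xi=\eta\in U$ with $\xi(z)\neq0$. This gives
\begin{equation}\label{limit}
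(\lambda_j\otimes1)\,\beta(\hat a,a_k)(z,\cdot)=0\qquad\text{for all }a_k\in\Lambda_j .
\end{equation}
Take differences within each $\Lambda_j$. As the $\lambda_j$ form a basis, $\beta_1(w)(z,\cdot)=0$ for $w\in H^0(L^m(-2z))$. By skew-symmetry, for general $z_1,z_2$,
$$\beta_1(w)(z_1,z_2)=0\qquad\text{for }w\in H^0(L^m(-2z_1))+H^0(L^m(-2z_2)).$$
If $h^0(L^m)\geq4$, two general tangent lines to $X$ in its embedding by $L^m$ are disjoint. The sum is then all of $H^0(L^m)$, and $\beta_1=0$.

In the remaining case $(g,m,\ell)=(1,3,1)$, the bundle $L^m$ embeds $X$ as a plane cubic. A non-zero entry of $\beta_1(\cdot)(z_1,z_2)$, as a functional on $H^0(L^m)$, represents the point where the tangents at $z_1$ and $z_2$ meet. For fixed $z_2$ this point defines a map of degree $5$ from $X$ to the tangent at $z_2$, since the cubic has class $6$. But the entry would define this map by sections of $L^{d_i}$, which has degree at most $3$. So again $\beta_1=0$.

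In both cases (\ref{limit}) now gives $\beta_0=0$. Thus $\Pi$ has a symbol.

\emph{The symbol.} Let $\psi$ be a coefficient of the symbol. Its entry from $H^0(KL^{d_i-1})$ to $H^0(L^{d_j})$ has weight at most $d_j-d_i<m$. Hence $\psi$ does not depend on $a_k$, and its restriction to $U$ is a constant map to $H^0(L^m)$. This restriction is zero unless $\psi$ is the coefficient of $1$.

Fix $0\neq\eta\in U$ and let $s=\psi(\eta)/\eta$, a rational section of $LK^{-1}$. The limit of the cubic condition in Lemma~\ref{collide} is
$$\lambda_j(\psi(\xi)(z))\,\lambda_j(\eta(z))=\lambda_j(\psi(\eta)(z))\,\lambda_j(\xi(z))\qquad\text{for all }\xi\in V'^*.$$
For general $z$ we have $\lambda_j(\eta(z))\neq0$, so every $\lambda_j$ kills $(\psi(\xi)-s\xi)(z)$. Thus $\psi(\xi)=s\xi$ for all $\xi$, and $s$ is regular because $N$ is globally generated. In particular only the coefficient of $1$ can be non-zero.

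We have shown that $\Pi-\pi'_s$ lies in $R\otimes\wedge^2V'$ for some $s\in H^0(LK^{-1})$. That space has only positive weights, so $\Pi=\pi'_s$. Since $\pi_s-\pi'_s$ is a sum of products of central vector fields, $\pi_s$ is regular on $\cP$. By Lemma~\ref{poles}, for constant $s$ regularity is equivalent to vanishing on $D_1$.
\end{proof}

\begin{corollary}\label{algebroid}
Let $G$ be simple, let $L=K(D)$, and suppose that no flag is trivial. Then every bivector of weight $-1$ on $\cP$ is a constant multiple of $\pi_\sigma$.
\end{corollary}

In the language of \cite{LM}, suppose that $\cP$ contains the vector bundle of Higgs fields over a non-empty smooth moduli space of parabolic bundles. Then the Atiyah algebroid is, up to a scalar, the only Lie algebroid structure on the dual bundle whose Poisson bracket extends to $\cP$.

\subsection{All bivectors}
In this subsection we assume in addition that
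\begin{equation}\label{extra}
\ell\geq3,\qquad\text{and}\qquad k\geq2\ \text{ if }g\leq1 .
\end{equation}
For $g\geq2$ this already follows from (\ref{standing}).

\begin{theorem}\label{all}
Every bivector on $\cP$ can be written uniquely as
$$\pi_s+\Omega,\qquad s\in R\otimes\Sigma,\quad\Omega\in R\otimes\wedge^2\fv .$$
If all flags are trivial, every such expression is regular on $\cP$. If $g\geq2$, or if $g=1$ and $\g'$ is not of type $A$, then for arbitrary flags
$$H^0(\cP,\wedge^2T\cP)=S\oplus\left(R\otimes\wedge^2\fv\right).$$
\end{theorem}

The theorem will follow from a statement about one fibre. Let $\Cub_a$ be the space of symmetric trilinear forms $\Theta$ on $V^*$ such that $\Theta(\xi,\cdot,\cdot)$ lies in the image of $\kappa_a$ for every $\xi$.

\begin{proposition}\label{fibre}
For general $a$ we have $\ker\kappa_a=\fk a$ and $\dim\Cub_a\leq\dim\Sigma$.
\end{proposition}

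By Proposition~\ref{KS}, $\ker\kappa_a$ contains $\cH_\z$, and a form in $\Cub_a$ vanishes when one argument is central. So for the proof of Proposition~\ref{fibre} we may assume $\z=0$. It rests on two lemmas.

The first uses the following result (\cite{dubrovin}, Theorem 1). The tangent bundle of $\mathfrak{c}$ has a polynomial, homogeneous, commutative and associative multiplication with unit $\partial/\partial q_k$. There is a homogeneous linear form $\tau$ on it such that $\tau(xy)$ is everywhere non-degenerate, and, up to a constant,
\begin{equation}\label{frob}
Q^{-1}(x,y)=\tau(xy/t),\qquad t=\sum d_iq_i\,\partial/\partial q_i .
\end{equation}
Pulling back by $a$ makes
$$\cA=\bigoplus_iL^{d_i-m}$$
a sheaf of algebras on $X$, whose unit spans the last summand, with a trace $\tau:\cA\to L^{2-m}$. For any vector bundle $\mathcal{G}$, Serre duality takes the form
\begin{equation}\label{serre}
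H^1(\cA\otimes\mathcal{G})^*=H^0(\cA\otimes\mathcal{G}^*\otimes KL^{m-2}).
\end{equation}
Put $B_j=H^0(\cA\otimes N^j)$. Then $V^*=B_1$ and $\cH=H^0(\cA\otimes L^m)$. A local section $\theta$ of $\cD$ acts on every power of $L$, so it gives a local section $\theta a$ of $\cA\otimes L^m$. For $\theta=1$ this is $t=(d_ia_i)_i$.

\begin{lemma}\label{coboundary}
For $a\in\cH^\diamond$, the map $y\otimes\theta\mapsto y\cdot\theta a$ fits in an exact sequence of $\cA$-modules
\begin{equation}\label{atiyah}
0\rightarrow\cA\otimes K^{-1}L^{-m}\rightarrow\cA\otimes\cD\rightarrow\cA\otimes L^m\rightarrow0 .
\end{equation}
Its coboundary $\partial:\cH\to H^1(\cA\otimes K^{-1}L^{-m})=B_2^*$ satisfies, up to a non-zero constant,
$$\kappa_a(x)(\xi,\eta)=\langle\partial x,\xi\eta\rangle .$$
\end{lemma}
\begin{proof}
By (\ref{frob}) the subsheaf $t\cA$ is the image of $Q(a)$. By section~\ref{disc} it consists of the sections that are tangent to the discriminant at each zero $b$ of $\Delta(a)$. Write $\bar\theta$ for the vector field underlying $\theta$. If $\bar\theta(b)\neq0$, then $\theta a$ is transverse to the discriminant at $b$. So the map is onto. Its kernel is $\cA\otimes\det\cD\otimes L^{-m}$, embedded by the Koszul map $\bar\theta\mapsto t\otimes\theta-\theta a\otimes1$.

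Away from the points $b$, lift $x$ to $(x/t)\otimes1$. Near $b$, choose $\theta_b$ with $\bar\theta_b(b)=\dot b$. By the definition of $\dot b$, the section $x+\theta_ba$ is tangent to the discriminant at $b$, so it equals $ty_b$ with $y_b$ regular. Then $y_b\otimes1-1\otimes\theta_b$ is a regular lift of $x$. The two lifts differ by the image of $\bar\theta_b/t$. Hence $\langle\partial x,\xi\eta\rangle=\pm\sum_b\Res_b\bar\theta_b\,\tau(\xi\eta/t)$, and by (\ref{frob}) this is the left side of (\ref{KSformula}).
\end{proof}

The second lemma concerns products of sections.

\begin{lemma}\label{products}
For general $a$ the following hold.
\begin{enumerate}
\item[(i)] The multiplication $U\otimes B_1\to B_2$ is onto.
\item[(ii)] Every $\Theta\in\Cub_a$ has the form $\Theta(\xi,\eta,\zeta)=\vartheta(\xi\eta\zeta)$ with $\vartheta\in B_3^*$.
\item[(iii)] With $\mathcal{G}=\cD^*\otimes KL^{m-2}$, the map $B_1\otimes H^0(\mathcal{G})\to H^0(\cA\otimes N\otimes\mathcal{G})$ is onto.
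\end{enumerate}
\end{lemma}
\begin{proof}
We have $\cA\otimes N=\bigoplus M_i$, where $M_i=KL^{d_i-1}$ has degree at least $2g+1$. For a line bundle $M$, let $K_{j,1}(M)$ be the homology of the Koszul complex
$$\wedge^{j+1}U\otimes H^0(M)\rightarrow\wedge^jU\otimes H^0(MN)\rightarrow\wedge^{j-1}U\otimes H^0(MN^2).$$
Since $N$ is globally generated, Green's duality and vanishing theorems (\cite{green}, 2.c.6 and 3.a.1) give
$$K_{j,1}(M)=0\qquad\text{if}\quad h^0(KNM^{-1})\leq h^0(N)-2-j .$$
Here $h^0(N)=g-1+(m-1)\ell$ and $KNM_i^{-1}=KL^{m-d_i}$. For $i<k$ the latter has at most $h^0(N)-\ell$ independent sections, and for $i=k$ it has $g$. So $K_{0,1}(M_i)=0$ for all $i$, which is (i). Also $K_{1,1}(M_i)=0$ for all $i$ provided that $(m-1)\ell\geq4$.

Assume this inequality, so that $\wedge^2U\otimes B_1\to U\otimes B_2\to B_3$ is exact. By Lemma~\ref{coboundary} and (i) we can write $\Theta(\xi,\eta,\zeta)=\Theta_1(\xi,\eta\zeta)$ for a unique bilinear form $\Theta_1$ on $B_1\times B_2$. By symmetry of $\Theta$, the restriction of $\Theta_1$ to $U\otimes B_2$ kills the image of $\wedge^2U\otimes B_1$. It is therefore induced by some $\vartheta\in B_3^*$. For arbitrary $\xi,\eta,\zeta$, write $\eta\zeta=\sum\eta_j\zeta_j$ with $\eta_j\in U$. Then
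$$\Theta(\xi,\eta,\zeta)=\sum\Theta(\xi,\eta_j,\zeta_j)=\sum\Theta(\eta_j,\xi,\zeta_j)=\vartheta(\xi\eta\zeta).$$

This proves (ii) except when $(g,m,\ell)=(2,2,3)$. In that case $\cA=\cO$, the bundle $N$ embeds $X$ in $\mathbb{P}^3$, and the zeros of $\Delta(a)$ form a general member of $|L^2|\cong\mathbb{P}^4$. No four of these six points are coplanar. Indeed, coplanar quadruples form a family of dimension three. Each lies in a unique member of $|L^2|$ unless the residual pair is canonical, and the members containing a canonical pair also form a family of dimension three. The ideal of six points in linearly general position in $\mathbb{P}^3$ is generated by quadrics (\cite{GL}, Theorem 1). By (\ref{KSformula}) each $\Theta(\xi,\cdot,\cdot)$ kills these quadrics. So $\Theta$ kills every cubic through the six points, and in particular every cubic containing $X$. This gives (ii).

For (iii) we show that each map $H^0(M_i)\otimes H^0(\mathcal{G})\to H^0(M_i\otimes\mathcal{G})$ is onto. If $g=0$ this is clear, as $\mathcal{G}$ is a sum of line bundles of degree $(m-2)\ell-3\geq0$. If $g\geq1$, then $\mathcal{G}$ is an extension of $KL^{m-2}$ by $K^2L^{m-2}$, and $H^1(K^2L^{m-2})=0$ by (\ref{extra}). It is thus enough to treat these two line bundles in place of $\mathcal{G}$. By \cite{mumford}, Theorem 6, multiplication of sections is onto for line bundles of degrees at least $2g+1$ and at least $2g$. This covers everything except $KL^{m-2}=K$, when $m=2$ and $g\geq2$. There the base point free pencil trick applies, since $H^1(M_1K^{-1})=H^1(L)=0$.
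\end{proof}

\begin{proof}[Proof of Proposition~\ref{fibre}]
By Lemmas~\ref{coboundary} and \ref{products}(i), $\ker\kappa_a=\ker\partial$ is the image of $H^0(\cA\otimes\cD)$. Since $\ell\geq3$, the bundle $\cD\otimes L^{-j}$ has no sections for $j\geq1$. So $H^0(\cA\otimes\cD)=H^0(\cD)$, which proves the first claim.

Let $\Theta\in\Cub_a$ and choose $\vartheta$ as in Lemma~\ref{products}(ii). By (\ref{serre}) it lies in $H^1(\cA\otimes K^{-1}L^{-m}N^{-1})$. Tensor (\ref{atiyah}) with $N^{-1}$, and let
$$\bar\vartheta\in H^1(\cA\otimes\cD\otimes N^{-1})=H^0(\cA\otimes N\otimes\mathcal{G})^*$$
be the image of $\vartheta$. For each $\xi\in B_1$ the class $\xi\vartheta\in B_2^*$ is in the image of $\partial$, by the definition of $\Cub_a$ and Lemma~\ref{products}(i). So $\xi\bar\vartheta=0$ in $H^1(\cA\otimes\cD)$. Hence $\bar\vartheta$ vanishes on $B_1\cdot H^0(\mathcal{G})$, and $\bar\vartheta=0$ by Lemma~\ref{products}(iii). Therefore $\vartheta$ is the coboundary of an element of
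$$H^0(\cA\otimes L^mN^{-1})=\bigoplus_iH^0(K^{-1}L^{1+d_i-m}).$$
The summands with $d_i\leq m-2$ vanish because $\ell\geq3$. A degree $d_i=m-1$ occurs only for $\mathfrak{sl}_m$ with $m\geq3$, and then once. So this space is isomorphic to $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
The map $\fk\to\fk a$ is injective outside a subset of codimension at least two in $\cH$. Indeed, it suffices that $a_k\neq0$ if $g\geq1$, and that $a_k$ has at least three distinct zeros if $g=0$. Shrink $\cH^\circ$ accordingly; this does not affect Proposition~\ref{regular}.

Put $\mathfrak{b}=\Sigma\oplus\wedge^2\fv$. We claim that $\mathfrak{b}\otimes\cO$ is a subbundle of $\wedge^2T\cM^\circ$. The space $\fv$ injects into each tangent space. If $\pi_s$ lies in $\wedge^2\fv$ at some point, its symbol there has values in $\fk a$, and $\fk a\cap\cH'$ has dimension at most $h^0(\cD)$. But $\dim U>h^0(\cD)$ by (\ref{extra}), so $s=0$ by (\ref{inj}). This proves the claim.

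For a general fibre $F$, Lemma~\ref{cubic} and Proposition~\ref{fibre} give
$$h^0(F,\wedge^2T\cM^\circ|_F)\leq\dim\wedge^2\fk+\dim(V\otimes\fk)+\dim\Cub_a+\dim\wedge^2V\leq\dim\mathfrak{b}.$$
So every section over $F$ belongs to $\mathfrak{b}$. If $\Pi$ is a bivector on $\cP$, then $d\varpi(\Pi)$ lies in the subbundle $\mathfrak{b}\otimes\cO$ over a dense subset of $\cP^\circ$, hence over all of $\cP^\circ$. Its coefficients are functions on $\cP^\circ$, that is, elements of $R$. As $\varpi$ is generically \'etale, this proves the first statement.

If all flags are trivial then $\delta_p=1$, and there are no poles. Under the last hypothesis of the theorem, $\Sigma=H^0(LK^{-1})$, and $\fv=V\oplus\C\eu\oplus\cH_\z$ consists of vector fields that are regular on $\cP$. Lemma~\ref{poles} completes the proof.
\end{proof}

\section{Poisson structures and complete integrability}\label{poisson}

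In this section $G$ is simple, and either $g\geq2$, or $g=1$, $\ell\geq3$ and $G$ is not of type $A$. By Theorem~\ref{all} the bivectors on $\cP$ are the expressions
\begin{equation}\label{normal}
\Pi=\pi_s+v\wedge\eu+\omega,\qquad s\in S,\quad v\in R\otimes V,\quad\omega\in R\otimes\wedge^2V.
\end{equation}
All of them have $\beta=0$, and the symbol of $\Pi$ is
\begin{equation}\label{symbol}
\psi(\xi)=s\xi+v(\xi)\,t,\qquad t=dh(\eu)=(d_ia_i)_i .
\end{equation}
With $\ell_0=\deg LK^{-1}>0$, our assumptions give
\begin{equation}\label{dims}
h^0(LK^{-1})\leq\ell_0,\qquad\dim V>\ell_0+1,\qquad\dim\cH=\dim V+k\ell_0 .
\end{equation}

\subsection{The Jacobi identity}
Let $u_i$ and $\xi^i$ be dual bases of $V$ and $V^*$. For $x\in\cH$ let $\partial_x$ be the directional derivative, acting on rational functions on $\tH$. On $\C(\tH)\otimes\wedge^\bullet V$ define
$$d_s=\sum_iu_i\wedge\partial_{s\xi^i},\qquad\nabla=d_s+v\wedge\Lie_\eu .$$
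For constant $s\neq0$, the operator $d_s$ is the de Rham differential along the translates of $sV^*\subset\cH$.

\begin{theorem}\label{jacobi}
The Poisson structures on $\cP$ are exactly the bivectors (\ref{normal}) for which
$$\nabla s=v\otimes s,\qquad\nabla v=0,\qquad\nabla\omega=0 .$$
\end{theorem}
\begin{proof}
We compute where $\varpi$ is \'etale. Our Schouten bracket satisfies $[Z,\cdot]=\Lie_Z$ and $[u\wedge Z,f]=Z(f)u-u(f)Z$. It is symmetric on bivectors, and $[\Pi,\cdot]$ is an odd derivation.

Let $s_j$ be a basis of $H^0(LK^{-1})$, and write $s=\sum f_js_j$ and $\pi_j=\pi_{s_j}$. From the symbol of $\pi_j$ we get $[\pi_j,f]=d_{s_j}f$ for functions $f$ on $\tH$. Since the symbol is injective, each $u\in V$ is Hamiltonian for the Poisson structure $\pi_j$, so $[\pi_j,u]=0$. The fields in $V$ commute and kill $R$. Hence on $\C(\tH)\otimes\wedge^\bullet V$ we have $[\pi_j,\cdot]=d_{s_j}$ and $[\Pi,\cdot]=\nabla$. Therefore
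$$[\Pi,\Pi]=\sum\nabla f_j\wedge\pi_j+\nabla v\wedge\eu+\nabla\omega+\sum f_j[\pi_j,\Pi]+v\wedge\Lie_\eu\Pi .$$
Using $\Lie_\eu\pi_j=-\pi_j$, the last two terms are
\begin{align*}
\sum f_j[\pi_j,\Pi]&=\sum d_sf_j\wedge\pi_j-v\wedge\pi_s+d_sv\wedge\eu+d_s\omega,\\
v\wedge\Lie_\eu\Pi&=v\wedge\Big(\sum\eu(f_j)\,\pi_j-\pi_s+\Lie_\eu v\wedge\eu+\Lie_\eu\omega\Big).
\end{align*}
Altogether
\begin{equation}\label{schouten}
\tfrac12[\Pi,\Pi]=\sum(\nabla f_j-f_jv)\wedge\pi_j+\nabla v\wedge\eu+\nabla\omega .
\end{equation}
So the three equations are sufficient.

Suppose conversely that (\ref{schouten}) vanishes, and work at a general point. View $y=\nabla s-v\otimes s$ as a linear map $V^*\to H^0(LK^{-1})$. The image of (\ref{schouten}) in $\wedge^2V\otimes\cH$, evaluated on $\xi,\eta\in V^*$, is
$$y(\xi)\,\eta-y(\eta)\,\xi+(\nabla v)(\xi,\eta)\,t=0 .$$
If $y(\xi)\neq0$ for some $\xi$, then multiplication by $y(\xi)$ embeds $V^*$ in $H^0(LK^{-1})\xi+\C t$. This contradicts (\ref{dims}). So $y=0$. Then $\nabla v=0$, and finally $\nabla\omega=0$.
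\end{proof}

There are solutions in which the coefficient of $\pi_\sigma$ is not a Casimir. Let $0\neq\sigma\in H^0(LK^{-1})$, and let $f\in R$ be homogeneous of weight $j\neq1$. Then
\begin{equation}\label{example}
\Pi=f\pi_\sigma+\frac1{1-j}\,d_\sigma f\wedge\eu
\end{equation}
satisfies the equations. Indeed $\nabla f=f\,d_\sigma f+jfv=fv$, while $d_\sigma v=0$ and $\Lie_\eu v$ is a multiple of $v$. Formulas of this shape are familiar from conformal changes of Jacobi structures. The bivector (\ref{example}) is regular for every $f$ if $\sigma$ vanishes on $D$, and it is regular for every $\sigma$ if $f=\prod_p\Delta(a(p))$.

\subsection{Integrability of the Hitchin system}
As in \cite{markman,LM}, we express complete integrability by saying that the generic fibres are Lagrangian in symplectic leaves. Fibres here are those of $\cP\to\tH$.

\begin{theorem}\label{integrable}
Let $\Pi$ be any Poisson structure on $\cP$, written as in (\ref{normal}). All functions in $R$ Poisson-commute. If $s\neq0$, then $\Pi$ has generic rank $2\dim V$ and the generic Hitchin fibre is Lagrangian in a symplectic leaf. If $s=0$, then $\Pi$ has rank at most $\dim V+1$ and the generic fibre is not Lagrangian in a leaf.

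Moreover, a Poisson structure of the first kind exists if and only if $H^0(LK^{-1})\neq0$.
\end{theorem}
\begin{proof}
The functions commute because $\beta=0$. If $s=0$ then $\Pi$ has values in $\wedge^2(V\oplus\C\eu)$, and $\dim V+1<2\dim V$.

Let $s\neq0$, and consider a point of $\tH$ where $s$ does not vanish. If (\ref{symbol}) is not injective there, then $t$ is the product of an element of $H^0(LK^{-1})$ and an element of $V^*$. By (\ref{dims}) such products form a set of dimension at most $\dim V+\ell_0-1<\dim\cH$. So $\psi$ is injective at a general point. Along the fibre over that point $\Pi=\sum u_i\wedge Z_i$, with the vectors $u_i,Z_i$ independent. They span the tangent space to the leaf, and the span $V$ of the $u_i$ is Lagrangian in it.

The last statement follows from (\ref{example}) with $f=\prod_p\Delta(a(p))$.
\end{proof}

\subsection{The leaves determine the bracket}

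\begin{theorem}\label{rigid}
Let $0\neq\sigma\in H^0(LK^{-1}(-D))$, and let $\Pi$ be a Poisson structure on $\cP$ with the same leaves as $\pi_\sigma$. Then
$$\Pi=c\,(\pi_\sigma+\Lie_\gamma\pi_\sigma),\qquad c\in\C^*,\quad\gamma\in R\otimes V.$$
If $\cP$ is a variety and its Hitchin map is proper, as for $SL_r$ with $L=K(D)$ and generic weights, then $\Pi=c\,\phi^*\pi_\sigma$ for a biholomorphism $\phi$ of $\cP$ preserving every Hitchin fibre.
\end{theorem}
\begin{proof}
At a general point of $\tH$ the symbol (\ref{symbol}) has values in $\sigma V^*$. So $(s/\sigma)\xi$ is regular for all $\xi\in U\cap\ker v$, a subspace of codimension at most one in $U$. Since $N$ is very ample, the polar divisor of the rational function $s/\sigma$ on $X$ has degree at most one. As $g\geq1$, this function is constant. Then $v=0$, because a general $t$ does not lie in $\sigma V^*$.

Thus $\Pi=f\pi_\sigma+\omega$ with $f\in R$. On $\cP^\circ$ the rank of $\pi_\sigma$ is everywhere $2\dim V$, whereas $\Pi$ has rank at most $\dim V$ at a zero of $f$. So $f$ has no zeros in codimension one, and it is a constant $c\neq0$.

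Theorem~\ref{jacobi} now gives $d_\sigma\omega=0$. Since $\sigma$ vanishes on $D$, the space $\tH$ is the product of $\sigma V^*$ with an affine space, and $d_\sigma$ is the de Rham differential of the first factor. By the polynomial Poincar\'e lemma, $\omega=-c\,d_\sigma\gamma=c\,\Lie_\gamma\pi_\sigma$ for some $\gamma\in R\otimes V$. The field $\gamma$ is tangent to the Hitchin fibres, so it is complete if these are compact. As $\Lie_\gamma^2\pi_\sigma=0$, its time-one flow $\phi$ satisfies $\phi^*\pi_\sigma=\pi_\sigma+\Lie_\gamma\pi_\sigma$.
\end{proof}

\section{Further remarks}\label{further}

\subsection{Comparison with earlier work}
The generators in Theorem~\ref{all} are not new. The linear system of brackets $\pi_s$ is that of \cite{bottacin,markman}, and the lift of $\pi_\sigma$ to parabolic bundles is that of \cite{LM}, extended to other groups in \cite{KSZ1,KSZ2,KZ}. For $GL_r$ the space $\Sigma$ is the space of Poisson structures on the total space of $L$. Harnad and Hurtubise~\cite{HH} used these to build families of brackets in low genus. What we add is that there are no other generators, together with the conditions at the flags and the form of the Jacobi identity.

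Hurtubise and Markman remark in \cite{HM}, section 6, that the Sklyanin bracket is unlikely to have a good extension to base curves of higher genus. Theorem~\ref{all} confirms one precise form of this: for $g\geq2$ every bivector is a combination of linear brackets and products of vector fields.

\subsection{The excluded cases}
Some exclusion is needed in Theorem~\ref{unique}. For $SL_2$ on the sphere with three full flags and $L=K(D)$ we have $V=0$. Then $\cP^\circ$ is open in $\tH=\C^3$, whose coordinates have weight one. Every three-dimensional Lie algebra gives a bracket of weight $-1$, while all the $\pi_s$ vanish.

The condition on the rank in (\ref{extra}) cannot be dropped either. Let $k=1$, $g\leq1$ and $\ell\geq3$. By Lemma~\ref{coboundary}, $\Cub_a$ contains every $\vartheta\in H^0(N^3)^*$ all of whose products $\xi\vartheta$ map to zero in $H^1(\cD)$. For $g=0$ this is no condition, so $\dim\Cub_a\geq3\ell-5$, which exceeds $\dim\Sigma=\ell+3$ once $\ell\geq5$. For $g=1$ it is at most $\ell$ conditions, so $\dim\Cub_a\geq2\ell>\dim\Sigma$. By Lemma~\ref{cubic} the generic fibre then carries further bivectors. After multiplication by a polynomial they extend to any $\cP$ of finite type.

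We leave open the bivectors of arbitrary weight when $\ell\leq2$, which forces $g\leq1$. In genus zero, and in type $A$ in genus one, Theorem~\ref{all} gives the form of every bivector under (\ref{extra}), but we have not worked out the conditions at the flags or the Jacobi identity. Finally, section~\ref{poisson} is restricted to simple groups for a reason. For $GL_r$ the moduli space $\cP_\alpha$ has the affine space $H^0(L)$ of traces as a factor, so every polynomial Poisson structure on that affine space gives one on $\cP_\alpha$.

\appendix
\section{The Kodaira--Spencer map of the Hitchin fibration}\label{append}

We prove Proposition~\ref{KS}. Let $\rho:\widetilde X\to X$ be the cameral cover for $a\in\cH^\diamond$, and let $\mathfrak{t}=\z\oplus\mathfrak{t}'$, with cocharacter lattice $X_*$. The fibre $F$ is a torsor for an abelian variety which is isogenous to the identity component of $(\mathrm{Jac}\,\widetilde X\otimes X_*)^W$, and this holds in the family over $\cH^\diamond$ (\cite{DG}; \cite{ngo}, \S\S2.4 and 4.7). On Lie algebras the isogeny is induced by the isomorphism
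$$\z\otimes\cO\oplus\cF^*\cong(\rho_*\cO_{\widetilde X}\otimes\mathfrak{t})^W$$
given by the gradients of the $q_i$. Neither passing to a torsor nor an isogeny changes the Kodaira--Spencer map. The centre contributes a constant factor isogenous to a power of $\mathrm{Jac}\,X$, and $\widetilde X$ does not depend on the central part of $a$. This proves the first assertion, and we may take $\z=0$.

Dually, $\xi\in V^*$ corresponds to the $W$-invariant $\mathfrak{t}$-valued one-form $\tilde\xi$ on $\widetilde X$ with $dq_i(\tilde\xi)=\rho^*\xi_i$. By the definition of $Q$ we have an equality of quadratic differentials
$$\langle\tilde\xi,\tilde\eta\rangle=\rho^*\left(Q(a)^{-1}(\xi,\eta)\right).$$
By the usual formula for the differential of the period map of curves, $\kappa_a(x)(\xi,\eta)$ is the Serre pairing of this quadratic differential with the Kodaira--Spencer class of $\widetilde X$ in the direction $x$.

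Away from the ramification points, the projection to $X$ trivializes the family of curves. Near a ramification point over $b$ the family has the form $z=b(\epsilon)+w^2$, and the coordinate $w$ trivializes it. So the class is represented, up to sign, by the lifts of $\dot b\,\partial_z$ to punctured neighbourhoods of the ramification points. There are $|W|/2$ such points over each $b$, and pulling back doubles residues. The pairing is therefore $|W|$ times the left side of (\ref{KSformula}).

For the right side, differentiate the equation $\Delta(a+\epsilon x)(b(\epsilon))=0$ to get $\dot b=-d\Delta(x)/\partial_z\Delta(a)$. On the smooth part of the discriminant, $Q$ is symmetric of corank one with kernel spanned by $d\Delta$. Its adjugate $\Delta\,Q^{-1}$ therefore equals $-\varphi\,d\Delta\otimes d\Delta$ there, for a nowhere vanishing function $\varphi$. Substituting these two expressions gives (\ref{KSformula}).\qed

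\end{document}
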